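\documentclass[11pt,twoside,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\rea}{\mathbb{R}}
\newcommand{\alg}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\emf}{\mathcal{E}}
\newcommand{\st}{\mathcal{S}}
\newcommand{\rc}{\mathcal{R}}
\newcommand{\lie}{\mathfrak{L}}
\newcommand{\ih}{\epsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\pr}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Op}{Op}

\begin{document}
\title[Star Products from Rankin-Cohen Brackets]{Projectively Invariant Star Products from Rankin-Cohen Brackets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
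A short proof is given of the theorem of D. Fox which attaches to a curved projective structure a one-parameter family of star products on the fiberwise polynomial functions on the cotangent bundle. The quantization map is defined by pairing a symbol with the Rankin-Cohen bracket of two densities and integrating. Its invariance then reduces, in every dimension, to a one-dimensional binomial identity, and its self-adjointness is the evident symmetry of the bracket. No ambient connection, Cartan connection, or invariant lift of symbols is used.
\end{abstract}

\maketitle

\section{Introduction}
The purpose of this note is to give an elementary proof of the main theorem, Theorem 1.1, of D. Fox's paper \cite{Fox}. The terminology is fixed first. The theorem is then stated, and the proof is compared with earlier ones.

Let $M$ be a smooth $n$-manifold. Identify $\alg_k=\Gamma(S^kTM)$ with the functions $a^{i_1\dots i_k}p_{i_1}\cdots p_{i_k}$ on $T^*M$, put $\alg_k=0$ for $k<0$, and let $\alg=\oplus_k\alg_k$. With $\pr_i=\pr/\pr x^i$ and $\pr^i=\pr/\pr p_i$, the Poisson bracket is $\{a,b\}=\pr^ia\,\pr_ib-\pr^ib\,\pr_ia$. Here $\pr_i$ may be replaced by any torsion-free connection $\nabla_i$. Such a connection also gives operators $\alg_k\to\alg_{k-1}$,
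\begin{align*}
(\dv a)^{i_2\dots i_k}=\nabla_ja^{ji_2\dots i_k},\qquad D=\pr^i\nabla_i=k\dv,\qquad C_1=(n+1+2\lie_{\mathbb{E}})^{-1}\circ D,
\end{align*}
where $\mathbb{E}$ is the Euler field of $T^*M$. Thus $C_1=D/(n+2k-1)$ on $\alg_k$ for $k\geq1$. The Hochschild coboundary of a linear map $C$ is taken to be the symmetric cochain $\pr C(a,b)=C(ab)-aC(b)-C(a)b$.

By a \textbf{star product} is meant an associative $\rea[[\ih]]$-bilinear multiplication $a\star_\ih b=\sum_{r\geq0}\ih^rB_r(a,b)$ on $\alg[[\ih]]$ with unit $1$ and $B_0(a,b)=ab$. It is \textbf{adapted} if $B_1(a,b)-B_1(b,a)=\{a,b\}$, and \textbf{symmetric} if $B_r(b,a)=(-1)^rB_r(a,b)$. It is \textbf{graded differential} if each $B_r$ restricts to a bidifferential operator $\alg_k\times\alg_l\to\alg_{k+l-r}$ of order at most $r$. An isomorphism $\sum_r\ih^rG_r$ of star products is a \textbf{gauge equivalence} if $G_0$ is the identity, and a \textbf{geometric isomorphism} if $G_r=0$ for $r\geq1$.

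For $n\geq2$ a \textbf{projective structure} is a class $[\nabla]$ of torsion-free connections sharing their unparameterized geodesics. For $n=1$ it is, as usual, an atlas with fractional linear transition maps. Two projective structures are \textbf{equivalent} if a diffeomorphism carries one to the other.

\begin{theorem}[Fox, \cite{Fox}]\label{main}
A projective structure on $M$ naturally determines adapted, graded differential star products $\star^\mu_\ih=\sum_r\ih^rB^\mu_r$ on $\alg$, one for each $\mu\in\rea$, with the following properties.
\begin{enumerate}
\item\label{t1} $B^\mu_r:\alg_k\times\alg_l\to\alg_{k+l-r}$ is a projectively invariant bidifferential operator of total order at most $r$, and is polynomial in $\mu$ of degree at most $r$.
\item\label{t2} For every representative connection,
\begin{align*}
B^\mu_1(a,b)=\tfrac12\big(\{a,b\}+(n+1+2\mu)\,\pr C_1(a,b)\big).
\end{align*}
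\item\label{t3} $a\star^\mu_\ih b=b\star^{-\mu-n-1}_{-\ih}a$. The product $\star^\mu_\ih$ is symmetric exactly when $\mu=-(n+1)/2$, and it is then written $\star$.
\item\label{t4} For $n\geq2$, the products $\star$ of two projective structures are geometrically isomorphic if and only if the structures are equivalent. Different projective structures on $M$ give different products.
\item\label{t5} The products $\star$ of any two projective structures on $M$ are gauge equivalent.
\item\label{t6} If $X$ is an infinitesimal automorphism of the projective structure, then $\lie_X$ is an inner derivation of $\star$, in the sense that $\ih\lie_Xa=X\star a-a\star X$.
\end{enumerate}
\end{theorem}

The sign of $\pr$ has been chosen so that \eqref{t2} agrees with the explicit formula in Theorem 4.2 of \cite{Fox}. For the opposite sign convention the theorem holds verbatim once the family is relabeled by $\mu\mapsto-\mu-n-1$.

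The products are obtained by pulling back the composition of differential operators on densities along a projectively invariant quantization map. The difficulty is to construct that map and to find its adjoint. In the flat case the map is due to P. Lecomte and V. Ovsienko, \cite{LO}. M. Bordemann, \cite{Bordemann}, treated the curved case by building the Thomas ambient connection and solving for a divergence-free lift of each symbol. The proof in \cite{Fox} takes the same route, and obtains self-adjointness by a further argument on the ambient space. The shortest earlier construction known to the author is that of P. Mathonet and F. Radoux, \cite{MR}, expanded in terms of a representative connection in \cite{Radoux}. It rests on the normal Cartan connection and on two sets of commutation relations, one for densities and one for symbols, and it does not address adjoints. Generalizations to other bundles and geometries are in \cite{Hansoul} and \cite{CS}.

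Here the quantization of $a\in\alg_k$ is defined by the formula
\begin{align}\label{qdef}
\int_M v\,Q^\mu(a)u=\binom{2k+n-1}{k}^{-1}\int_M\la a,\rc_k(u,v)\ra,
\end{align}
in which $u$ and $v$ are densities of complementary weights and the symmetric $k$-form $\rc_k(u,v)$ is their Rankin-Cohen bracket. This imitates the definition of Weyl quantization through the Wigner function. The symbol is not differentiated on the right side, so it need not be lifted. Only symmetric covariant tensors are differentiated, and these transform just as they do on a curve. Finally, $u$ and $v$ enter on an equal footing, so the adjoint can be read off.

The brackets themselves are not new. The classical ones appear in \cite{Cohen}, and their relation to operator products in one dimension is studied in \cite{CMZ}. D. Zagier, \cite{Zagier}, showed that a graded algebra with a derivation and an element of weight four carries such brackets, and that these are unchanged by substitutions of the form \eqref{rules} below. The device of adjoining a variable, used in Lemma \ref{sl2}, is also his; a similar variable occurs in \cite{Radoux}. Curved pairings of Rankin-Cohen type on parabolic geometries were constructed by J. Kroeske in Chapter 4 of \cite{Kroeske}, using the Ricci-corrected derivatives of \cite{CDS}, and it is remarked in \cite{CS} that his work is closely related to quantization. What this note contributes is the use of \eqref{qdef} as a definition, and the resulting proof. The formal deductions of \eqref{t3}, \eqref{t5}, and \eqref{t6} from the properties of $Q^\mu$ follow \cite{Fox}. For \eqref{t4} the coefficient $B_2$ is examined, as in \cite{Fox}, but on arguments chosen so that the classification of Poisson automorphisms, \cite{GP}, is not needed.

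Apart from textbook differential geometry, one fact is used without proof, and only in \eqref{t4}: every $\rea$-algebra isomorphism $C^\infty(M)\to C^\infty(\bar M)$ is composition with a diffeomorphism $\bar M\to M$ (see \cite{Mrcun}).

\section{Background on Projective Structures}
Let $\emf[\mu]=|\Lambda^nT^*M|^{-\mu/(n+1)}$, so that compactly supported sections of $\emf[-n-1]$ can be integrated. A section of $S^jT^*M\otimes\emf[\mu]$ is said to have \textbf{degree} $j$ and \textbf{weight} $\mu$, and is regarded as a density-valued homogeneous polynomial in a tangent vector $\xi$. The direct sum of these spaces of sections, over all $j$ and $\mu$, is a commutative algebra $\F$. Multiplication by $\mu-2j$ in degree $j$ and weight $\mu$ is a derivation $H$ of $\F$. A torsion-free connection gives a second derivation, the symmetrized covariant derivative $\xi^i\nabla_i$, which is written simply $\nabla$.

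Two representatives $\bar\nabla$ and $\nabla$ of a projective structure have difference tensor $\Pi_{ij}{}^k=\gamma_i\delta_j{}^k+\gamma_j\delta_i{}^k$ for a one-form $\gamma$, and every $\gamma$ occurs. For $n\geq2$ put $P=\frac{1}{n-1}R_{jk}\xi^j\xi^k\in\F$, where $R_{jk}$ is the Ricci tensor of $\nabla$, with the sign making it positive on the sphere. The standard transformation rules, as identities on $\F$, are
\begin{align}\label{rules}
\bar\nabla=\nabla+\gamma H,\qquad \bar P=P-\nabla\gamma+\gamma^2.
\end{align}
For the first, observe that the derivation $\bar\nabla-\nabla$ multiplies sections of $\emf[\mu]$ by $\mu\gamma$ and one-forms by $-2\gamma$. For the second, contract
\begin{align*}
\bar R_{jk}-R_{jk}=\nabla_p\Pi_{jk}{}^p-\nabla_j\Pi_{pk}{}^p+\Pi_{pq}{}^p\Pi_{jk}{}^q-\Pi_{jq}{}^p\Pi_{pk}{}^q
\end{align*}
with $\xi^j\xi^k$ to get $2\nabla\gamma-(n+1)\nabla\gamma+2(n+1)\gamma^2-(n+3)\gamma^2$.

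When $n=1$ every connection counts as a representative, and $P$ is defined by \eqref{rules} together with the requirement that $P=0$ for the coordinate connection of a projective chart. This is consistent. Indeed, \eqref{rules} is compatible with successive changes of connection, and the coordinate connections of two projective charts $t$ and $s(t)$ differ by $\gamma=\frac{s''}{2s'}dt$, for which $\nabla\gamma-\gamma^2$ is half the Schwarzian derivative of $s$, hence zero. Thus \eqref{rules} holds in all dimensions.

Adjoin to $\F$ an indeterminate $z$ of degree $1$ and weight $0$, so that $Hz=-2z$. Define a derivation $\vt$ of $\F[z]$ by
\begin{align}\label{theta}
\vt\phi=\nabla\phi+zH\phi\quad(\phi\in\F),\qquad \vt z=P-z^2.
\end{align}
It raises the degree by one and preserves the weight.

\begin{lemma}\label{sl2}
There holds $[\pr_z,\vt]=H$. If $\bar\vt$ is the derivation defined by $\bar\nabla$, and $\tau$ is the substitution $z\mapsto z+\gamma$, then $\bar\vt\tau=\tau\vt$.
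\end{lemma}
\begin{proof}
It is enough to check each identity on $\F$ and on $z$. The first is then immediate from \eqref{theta}. For the second, \eqref{rules} gives $\bar\vt\phi=\nabla\phi+(z+\gamma)H\phi$ and
\begin{align*}
\bar\vt(z+\gamma)=(P-\nabla\gamma+\gamma^2-z^2)+\big(\nabla\gamma-2(z+\gamma)\gamma\big)=P-(z+\gamma)^2.
\end{align*}
These are $\tau\vt\phi$ and $\tau\vt z$.
\end{proof}

\section{Projectively Invariant Rankin-Cohen Brackets}
For densities $u$ and $v$ of weights $\mu$ and $\nu$, and $k\geq0$, the \textbf{Rankin-Cohen bracket} is
\begin{align}\label{rc}
\rc_k(u,v)=\sum_{i+j=k}(-1)^j\binom{k-1-\nu}{i}\binom{k-1-\mu}{j}(\vt^iu)(\vt^jv).
\end{align}
Exchanging $i$ and $j$ shows that
\begin{align}\label{rcsym}
\rc_k(v,u)=(-1)^k\rc_k(u,v).
\end{align}

\begin{proposition}\label{invariance}
$\rc_k(u,v)$ does not involve $z$, and so is a section of $S^kT^*M\otimes\emf[\mu+\nu]$. It is independent of the representative connection.
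\end{proposition}
\begin{proof}
Since $\pr_zu=0$, Lemma \ref{sl2} gives
\begin{align*}
\pr_z\vt^{i+1}u=\sum_{s=0}^{i}(\mu-2s)\,\vt^iu=(i+1)(\mu-i)\,\vt^iu,
\end{align*}
and similarly for $v$. Hence, for $i+j=k-1$, the coefficient of $(\vt^iu)(\vt^jv)$ in $\pr_z\rc_k(u,v)$ is
\begin{align*}
(-1)^j\binom{k-1-\nu}{i}\binom{k-1-\mu}{j}\big((j-\nu)(\mu-i)-(i-\mu)(\nu-j)\big)=0.
\end{align*}
By Lemma \ref{sl2} again, the bracket defined by $\bar\nabla$ is $\tau\rc_k(u,v)$. This equals $\rc_k(u,v)$ because $z$ does not occur.
\end{proof}

From now on $\nu=-\mu-n-1$.

\begin{lemma}\label{second}
Let $c_{k,m}=\binom{k-1-\mu}{m}\binom{k}{m}\big/\binom{2k+n-1}{m}$, a polynomial of degree $m$ in $\mu$. Then
\begin{align}\label{rc2}
\binom{2k+n-1}{k}^{-1}\rc_k(u,v)=\sum_{m=0}^k(-1)^mc_{k,m}\,\vt^m(v\,\vt^{k-m}u)\big|_{z=0}.
\end{align}
\end{lemma}
\begin{proof}
Let $s$ and $t$ stand for $\vt$ acting on $u$ and on $v$, so that $s+t$ is $\vt$ acting on the product. Then \eqref{rc} is given by the part of degree $k$ of the formal series $(1+s)^{k-1-\nu}(1-t)^{k-1-\mu}$. Writing $1-t=(1+s)-(s+t)$ turns this series into
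\begin{align*}
\sum_{m\geq0}(-1)^m\binom{k-1-\mu}{m}(s+t)^m(1+s)^{N-m},\qquad N=2k+n-1.
\end{align*}
Take the part of degree $k$ and use $\binom{N-m}{k-m}/\binom{N}{k}=\binom{k}{m}/\binom{N}{m}$. By Proposition \ref{invariance} the result is unaffected by setting $z=0$.
\end{proof}

\section{Star Products}
\subsection{The Quantization Map and Its Adjoint}
Let $a\in\alg_k$, and let $\la\,,\,\ra$ denote complete contraction. Then $\la a,\rc_k(u,v)\ra$ is a section of $\emf[-n-1]$, bidifferential in $u$ and $v$. Integration by parts in $v$ shows that there is a unique differential operator $Q^\mu(a)$ on $\emf[\mu]$ satisfying \eqref{qdef} for all compactly supported $v$. Extend $Q^\mu$ linearly to $\alg$. By Proposition \ref{invariance} it depends only on the projective structure. By construction it is natural with respect to diffeomorphisms and restriction to open sets.

The map $Q^\mu$ will be compared with two standard orderings. The first is $\st(a)u=\la a,\nabla^ku\ra$ for $a\in\alg_k$. The second is defined in a chart, with densities trivialized by powers of $|dx|$, by $\Op(a)=a^{i_1\dots i_k}\pr_{i_1}\cdots\pr_{i_k}$. Both are extended linearly, and both are injective.

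\begin{proposition}\label{quant}
Let $a\in\alg_k$.
\begin{enumerate}
\item[(a)] The formal adjoint of $Q^\mu(a)$ is $(-1)^kQ^\nu(a)$.
\item[(b)] $Q^\mu(a)=\sum_{m=0}^kc_{k,m}\st(\dv^ma)+E(a)$, where $E(a)$ has order at most $k-2$. It vanishes for $k\leq1$, and is a constant multiple of $\la a,P\ra$ for $k=2$.
\item[(c)] In a chart, $Q^\mu(a)=\sum_{r=0}^k\Op(T_ra)$, where $T_0$ is the identity and $T_r:\alg_k\to\alg_{k-r}$ is a differential operator of order at most $r$, polynomial in $\mu$ of degree at most $r$.
\end{enumerate}
\end{proposition}
\begin{proof}
Part (a) is \eqref{rcsym}.

For (b), regard $\vt^m(v\,\vt^{k-m}u)$ as a polynomial in $z$ and the quantities $\nabla^sP$, $\nabla^iu$, $\nabla^jv$. By \eqref{theta} the ideal generated by $z$ and the $\nabla^sP$ is stable under $\vt$, and modulo this ideal $\vt$ acts as $\nabla$. So the right side of \eqref{rc2} is $\sum_m(-1)^mc_{k,m}\nabla^m(v\nabla^{k-m}u)$ plus a linear combination of terms $F(\nabla^iu)(\nabla^jv)$, with $F$ a nonempty product of factors $\nabla^sP$. The total degree is $k$, so $i+j\leq k-2$, and for $k=2$ the only such term is $Puv$. Now remove the derivatives from $v$ by means of $\int\la b,\nabla\phi\ra=-\int\la\dv b,\phi\ra$, which holds for compactly supported $\phi$ whenever the integrands have weight $-n-1$. The sum gives $\sum_mc_{k,m}\st(\dv^ma)$, and each remaining term gives an operator of order at most $i+j$.

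For (c), view elements of $\F[z]$ as polynomials in $(\xi,z)$ whose coefficients are functions of $x$. On elements of weight $w$,
\begin{align*}
\vt=\xi^i\pr_i+V+w\big(z+\tfrac{1}{n+1}\Gamma_{ip}{}^p\xi^i\big),
\end{align*}
where $V$ is independent of $w$ and differentiates only in $\xi$ and $z$. Thus each application of $\vt$ to $u$ contributes at most one $x$-derivative or one factor $\mu$, and never both. So a derivative of $u$ of order $q$ occurs in $\vt^{k-m}u$ only if $q\leq k-m$, and then with a coefficient of degree at most $k-m-q$ in $\mu$. The outer operator $\vt^m$ in \eqref{rc2} acts in weight $-n-1$, so it is independent of $\mu$, and integrating it by parts puts at most $m$ derivatives on $a$. Since $c_{k,m}$ has degree $m$, the coefficient of a derivative of $u$ of order $q$ in $Q^\mu(a)u$ has degree at most $k-q$ in $\mu$ and order at most $k-q$ in $a$. Put $r=k-q$. That $T_0$ is the identity follows from (b).
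\end{proof}

By (b), $Q^\mu(a)$ has principal symbol $a$. Induction on the order shows that $Q^\mu$ is a bijection from $\alg$ onto the differential operators of bounded order on $\emf[\mu]$. Also by (b), $Q^\mu(f)$ is multiplication by $f$ for $f\in\alg_0$, while for a vector field $X$,
\begin{align}\label{lie}
Q^\mu(X)=\nabla_X-\tfrac{\mu}{n+1}\dv X=\lie_X.
\end{align}

\begin{remark}
Although the proof does not require it, $Q^\mu$ is the map used in \cite{Fox}, so the star products are the same as well. By the Leibniz rule each term of $E(a)$ contains a factor $\nabla^sP$. Hence $E(a)$ vanishes at $x$ for the connection of a projective normal scale at $x$, and (b) becomes the formula of Proposition 3.2 of \cite{Fox}. For a flat connection it is the formula of \cite{LO}.
\end{remark}

\subsection{The Family of Star Products}
For $a\in\alg_k$ and $b\in\alg_l$ define $B^\mu_r(a,b)\in\alg_{k+l-r}$ by
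\begin{align}\label{bdef}
Q^\mu(a)Q^\mu(b)=\sum_{r=0}^{k+l}Q^\mu\big(B^\mu_r(a,b)\big).
\end{align}
Principal symbols multiply, so $B^\mu_0(a,b)=ab$. The multiplication $\sum_rB^\mu_r$ on $\alg$ is associative with unit $1$, since it is composition of operators. Separating the associativity identity by degree shows that the same is true of $\star^\mu_\ih=\sum_r\ih^rB^\mu_r$. Naturality and projective invariance are inherited from $Q^\mu$.

\begin{proof}[Proof of \eqref{t1} of Theorem \ref{main}]
In a chart the Leibniz rule reads
\begin{align*}
\Op(a)\Op(b)=\sum_s\Op(L_s(a,b)),\qquad L_s(a,b)=\tfrac{1}{s!}(\pr^{i_1}\cdots\pr^{i_s}a)(\pr_{i_1}\cdots\pr_{i_s}b).
\end{align*}
Insert Proposition \ref{quant}(c) in \eqref{bdef} and compare symbols of degree $k+l-r$ to obtain
\begin{align*}
B^\mu_r(a,b)=\sum_{i+j+s=r}L_s(T_ia,T_jb)-\sum_{i=1}^rT_iB^\mu_{r-i}(a,b).
\end{align*}
The bounds on the order and on the degree in $\mu$ follow together by induction on $r$.
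\end{proof}

\begin{proof}[Proof of \eqref{t2}]
On $\alg_k$ the operator $c_{k,1}\dv=(k-1-\mu)C_1$ equals
\begin{align*}
K=\tfrac12D-\tfrac12(n+1+2\mu)C_1.
\end{align*}
By Proposition \ref{quant}(b), $Q^\mu(a)=\st(a+Ka)$ modulo operators of order $k-2$. Commuting two covariant derivatives lowers the order by two, so $\st(a)\st(b)=\st(ab+\pr^ia\,\nabla_ib)$ modulo order $k+l-2$. The terms of order $k+l-1$ in \eqref{bdef} therefore give
\begin{align*}
B^\mu_1(a,b)=\pr^ia\,\nabla_ib-\pr K(a,b).
\end{align*}
Since $\pr D(a,b)=\pr^ia\,\nabla_ib+\pr^ib\,\nabla_ia$, this is the stated formula. As $\pr C_1$ is symmetric, $\star^\mu_\ih$ is adapted.
\end{proof}

\begin{proof}[Proof of \eqref{t3}]
Taking adjoints in \eqref{bdef} by Proposition \ref{quant}(a) gives $B^\nu_r(b,a)=(-1)^rB^\mu_r(a,b)$. This is the stated identity, and it shows symmetry when $\mu=\nu$. Conversely, symmetry forces $(n+1+2\mu)\pr C_1=0$ by \eqref{t2}. For a vector field $X$ and a function $f$ there holds $\pr C_1(X,f)=\frac{1}{n+1}Xf$, so $n+1+2\mu=0$.
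\end{proof}

\subsection{Isomorphisms and Derivations}
In this section $\mu=-(n+1)/2$ and is dropped from the notation. A bar now marks the objects belonging to a second projective structure.

\begin{lemma}\label{btwo}
Given two projective structures on $M$, choose representatives whose difference tensor $\Pi=\bar\nabla-\nabla$ is trace-free. Then for $f\in\alg_0$ and $a\in\alg_2$,
\begin{align*}
\bar B_2(f,a)-B_2(f,a)=-\tfrac{n+1}{4(n+2)}\,\Pi_{ij}{}^ka^{ij}\nabla_kf.
\end{align*}
\end{lemma}
\begin{proof}
Such representatives exist because changing $\bar\nabla$ by $\gamma$ adds $(n+1)\gamma$ to the trace. Put $c=c_{2,2}=\frac{n+1}{4(n+2)}$, and note that $c_{1,1}=\frac12$. By \eqref{t2}, $B_1(f,a)$ is the vector field $-a^{ij}\nabla_jf$. Write both sides of \eqref{bdef}, for the pair $(f,a)$, in terms of $\st$ by Proposition \ref{quant}(b), and compare the parts of degree zero. The multiples of $f\la a,P\ra$ cancel, leaving
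\begin{align*}
cf\dv^2a=c\dv^2(fa)-\tfrac12\nabla_i(a^{ij}\nabla_jf)+B_2(f,a).
\end{align*}
Hence
\begin{align*}
B_2(f,a)=(\tfrac12-c)\,a^{ij}\nabla_i\nabla_jf+(\tfrac12-2c)(\nabla_ia^{ik})\nabla_kf.
\end{align*}
Passing to $\bar\nabla$ subtracts $\Pi_{ij}{}^k\nabla_kf$ from $\nabla_i\nabla_jf$ and adds $\Pi_{ij}{}^ka^{ij}$ to $\nabla_ia^{ik}$, which gives the claim.
\end{proof}

\begin{proof}[Proof of \eqref{t4}]
By naturality an equivalence of projective structures induces a geometric isomorphism. Conversely, let $G:\alg(M)\to\alg(\bar M)$ be a linear bijection with $GB_r(a,b)=\bar B_r(Ga,Gb)$ for all $r$. The cases $r=0,1$ say that $G$ preserves products and Poisson brackets. An invertible polynomial is constant, so an element $a\in\alg$ lies in $\alg_0$ exactly when $1+a^2$ is invertible in $\alg$. Therefore $G$ restricts to an isomorphism $C^\infty(M)\to C^\infty(\bar M)$, and this is induced by a diffeomorphism. After transporting the second structure by that diffeomorphism, it may be assumed that $\bar M=M$ and that $G$ is the identity on $\alg_0$. It will be shown that the two structures are then equal. Taking $G$ to be the identity, this also proves the last sentence of \eqref{t4}.

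Let $X\in\alg_1$. For all $f\in\alg_0$ there holds $\{GX,f\}=G\{X,f\}=\{X,f\}$, so $GX-X\in\alg_0$. Hence $G(X^2)-X^2$ lies in $\alg_0\oplus\alg_1$, on which $\bar B_2(f,\cdot)$ vanishes for reasons of degree. Since $B_2(f,X^2)\in\alg_0$,
\begin{align*}
B_2(f,X^2)=GB_2(f,X^2)=\bar B_2(f,G(X^2))=\bar B_2(f,X^2).
\end{align*}
By Lemma \ref{btwo}, $\Pi_{ij}{}^kX^iX^j\nabla_kf=0$ for all $X$ and $f$, so $\Pi=0$. The two structures thus have a common representative, and as $n\geq2$ they coincide.
\end{proof}

\begin{proof}[Proof of \eqref{t5}]
For $a\in\alg_k$ write $\bar Q^{-1}Q(a)=\sum_{r\geq0}G_ra$ with $G_ra\in\alg_{k-r}$. Both $Q(a)$ and $\bar Q(a)$ have principal symbol $a$, so $G_0$ is the identity. By \eqref{bdef}, $\bar Q^{-1}Q$ carries the multiplication $\sum_rB_r$ to $\sum_r\bar B_r$. Separating this identity by degree shows that $\sum_r\ih^rG_r$ carries $\star$ to $\bar\star$.
\end{proof}

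\begin{proof}[Proof of \eqref{t6}]
The local flow of $X$ preserves the projective structure, so it commutes with $Q$ by naturality. Differentiating and using \eqref{lie} gives
\begin{align*}
Q(\lie_Xa)=[\lie_X,Q(a)]=[Q(X),Q(a)].
\end{align*}
If $a\in\alg_k$ then $\lie_Xa\in\alg_k$. So by \eqref{bdef}, $B_r(X,a)-B_r(a,X)$ equals $\lie_Xa$ for $r=1$ and vanishes for all other $r$. This finishes the proof of Theorem \ref{main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bordemann} M. Bordemann, \emph{Sur l'existence d'une prescription d'ordre naturelle projectivement invariante}, arXiv:math/0208171.

\bibitem{CDS} D. M. J. Calderbank, T. Diemer, and V. Sou\v{c}ek, \emph{Ricci-corrected derivatives and invariant differential operators}, Differential Geom. Appl. \textbf{23} (2005), 149--175; arXiv:math/0310311.

\bibitem{CS} A. \v{C}ap and J. \v{S}ilhan, \emph{Equivariant quantizations for AHS-structures}, Adv. Math. \textbf{224} (2010), 1717--1734; arXiv:0904.3278.

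\bibitem{Cohen} H. Cohen, \emph{Sums involving the values at negative integers of $L$-functions of quadratic characters}, Math. Ann. \textbf{217} (1975), 271--285.

\bibitem{CMZ} P. B. Cohen, Yu. Manin, and D. Zagier, \emph{Automorphic pseudodifferential operators}, Algebraic aspects of integrable systems, Birkh\"auser, Boston, 1997, 17--47.

\bibitem{Fox} D. J. F. Fox, \emph{Projectively invariant star products}, arXiv:math/0504596.

\bibitem{GP} J. Grabowski and N. Poncin, \emph{Automorphisms of quantum and classical Poisson algebras}, Compos. Math. \textbf{140} (2004), 511--527.

\bibitem{Hansoul} S. Hansoul, \emph{Existence of natural and projectively equivariant quantizations}, arXiv:math/0601518.

\bibitem{Kroeske} J. Kroeske, \emph{Invariant bilinear differential pairings on parabolic geometries}, Ph.D. thesis, University of Adelaide, 2008; arXiv:0904.3311.

\bibitem{LO} P. B. A. Lecomte and V. Yu. Ovsienko, \emph{Projectively equivariant symbol calculus}, Lett. Math. Phys. \textbf{49} (1999), 173--196.

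\bibitem{MR} P. Mathonet and F. Radoux, \emph{Natural and projectively equivariant quantizations by means of Cartan connections}, Lett. Math. Phys. \textbf{72} (2005), 183--196; arXiv:math/0606554.

\bibitem{Mrcun} J. Mr\v{c}un, \emph{On isomorphisms of algebras of smooth functions}, Proc. Amer. Math. Soc. \textbf{133} (2005), 3109--3113.

\bibitem{Radoux} F. Radoux, \emph{Explicit formula for the natural and projectively equivariant quantization}, Lett. Math. Phys. \textbf{78} (2006), 173--188; arXiv:math/0606522.

\bibitem{Zagier} D. Zagier, \emph{Modular forms and differential operators}, Proc. Indian Acad. Sci. Math. Sci. \textbf{104} (1994), 57--75.

\end{thebibliography}
\end{document}
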